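# Water-Filling is Asymptotically Minimax Optimal for Shared-Memory Switches with Packet Values

Claude

*Autonomous unpublished manuscript*

## Abstract

In a shared-memory switch, $N$ output queues compete for a buffer of $M$ packets, and an online policy decides which packets to push out. When all packets are equally valuable, dropping from the longest queue is constant-competitive. The version with packet values was posed in Goldwasser's 2010 survey, and Eugster, Kogan, Nikolenko and Sirotkin conjectured that a policy they proposed has a constant ratio.

We show that no policy has a constant ratio, and we determine the optimal ratio including its leading constant. For values in $[1,V]$, put $n=\min(N,M)$ and $\Lambda=\ln n/\ln\ln n$. As $n,V\to\infty$, the optimal deterministic and randomized ratios are both
$$(1+o(1))\,\Lambda\,\bigl(1-V^{-1/\Lambda}\bigr).$$
For the values $1,\dots,k$ on a large switch, the optimal ratio lies between $H_k-o(1)$ and $H_k+1+o(1)$, where $H_k$ is the harmonic number. The upper bounds are attained by a memoryless water-filling rule, and the lower bounds by nested arrival sequences. We also give a policy that only compares values and is $(1+o(1))\Lambda$-competitive for every monotone valuation at once.

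## 1 Introduction

A switch with shared memory must decide, whenever the memory fills, which packet to give up. If all packets are worth the same, the natural choice is the one that would wait longest. This is Longest Queue Drop (LQD), which is water-filling on queue lengths. Packet values create a conflict. Expensive packets may crowd onto a few ports and hold memory for a long time, while cheap packets spread over many ports could use the same memory again and again. Can a policy resolve this conflict at the cost of a constant factor? We show that it cannot, and that a weighted form of water-filling pays asymptotically the least possible cost.

The question goes back to Goldwasser's survey [14]. Eugster et al. [12] showed that LQD has ratio $\Omega(k^{1/3})$ for values $1,\dots,k$. They proposed another policy, Maximal-Ratio-Drop, and conjectured that its ratio is constant; see also [3]. To our knowledge, no super-constant lower bound for general policies was known.

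### 1.1 Overview of Results and Techniques

Our approach resembles the analysis of fractional allocation by Banerjee, Deo-Campo Vuong and Kleinberg [7]. They compare allocations through cumulative sums, without reference to an objective, and find that water-filling is extremal in that order. They then defeat every other policy with a nested sequence steered by the policy's expected loads. We follow them in seeking an objective-free guarantee (Theorem 3) and in nesting the port sets, here for a resource that is released and reused over time.

For the lower bound, the adversary repeats one burst in which increasingly valuable packets go to a shrinking chain of port sets. It inspects the policy's expected buffer, finds a prefix of the value classes that is underserved, and pauses just long enough for that prefix to drain. The more valuable classes barely move during the pause. Pushing packets out does not help, because the same choice returns with every burst.

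For the upper bound, we scan the stored packets roughly in order of departure. Each receives *credit* until a water level, proportional to the total credit so far, reaches its value. Only packets without credit are dropped. This credit vector maximizes all cumulative sums simultaneously among admissible vectors. Consequently, once a drop has been justified by the value stored ahead of it, later arrivals cannot undo the justification.

Unlike [7], we do not transform arbitrary inputs into nested ones. That nested sequences are asymptotically worst follows here from the matching bounds.

### 1.2 Related Work

**Shared Memory with Unit Values.** LQD is $2$-competitive [1]. Antoniadis et al. [3] gave the first constant below $2$, and Davydow and Nikolenko [10] place its ratio between $1.469$ and $1.684$. Every deterministic policy has ratio at least $\sqrt2$ [8]. When push-out is forbidden, Kesselman and Mansour [15] proved an upper bound of $\ln N+2$ and a deterministic lower bound of $\Omega(\log N/\log\log N)$. Our results show that values restore a loss of the latter order even when push-out is allowed.

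**Trading and Admission Control.** The constant $R$ in Theorem 2, and the averaging argument behind it, are familiar from problems with irrevocable decisions. These include one-way trading [11], online booking [6], and a single queue without push-out [2]. Our credits follow the threat-based principle of [11], whose finite-horizon ratio has a form similar to ours. Canetti and Irani [9] used multiple time scales to rule out constant ratios in preemptive interval scheduling.

Standard random classification [4], followed by LQD, gives a randomized $O(\log V)$ upper bound for our problem. Our contributions are the lower bound, the dependence on switch size, and deterministic policies with the optimal leading constant.

**Objective-Free Guarantees.** Besides [7], simultaneous guarantees through cumulative sums appear in approximate majorization [13]. The reduction to zero-one values in Section 7 is the idea behind the zero-one principle of Azar and Richter [5].

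## 2 Preliminaries

For a function $P$ on time steps, let $P[a,b]=\sum_{t=a}^bP(t)$. Throughout,
$$n=\min(N,M),\qquad \Lambda=\frac{\ln n}{\ln\ln n},\qquad g(s)=s\bigl(1-V^{-1/s}\bigr).$$
For values $0<w_1\le\dots\le w_k$, with $w_0=0$, define
$$R=\sum_{j=1}^k\Bigl(1-\frac{w_{j-1}}{w_j}\Bigr).$$
Then $R\le 1+\ln(w_k/w_1)$, and $R=H_k$ when $w_j=j$.

### 2.1 Setting and Problem Statement

In each time step, finitely many packets arrive one at a time. Packet $p$ has a port in $\{1,\dots,N\}$ and a value $w_p>0$. After each arrival the policy may drop any packets, and it must retain at most $M$. At the end of the step, each port transmits at most one of its stored packets.

For a finite input $E$, let $\mathcal A(E)$ be the value transmitted by policy $\mathcal A$, and let $\mathrm{OPT}(E)$ be the offline maximum. The policy is *$c$-competitive* if $\mathrm{OPT}(E)\le c\,\mathbb E[\mathcal A(E)]+\kappa$ for all $E$, with $\kappa$ independent of $E$. Our upper bounds have $\kappa=0$. Our lower bounds allow any $\kappa$ and use an oblivious adversary.

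A policy is *sorted* if it keeps each queue in non-increasing order of value and always transmits the first packet of every non-empty queue. An arriving packet is inserted before anything is dropped. The *rank* of a packet is its position in its queue, starting from $1$. The rank of a dropped packet is measured just before the drop.

**Definition 1 (Nested sequences).** Fix values $w_1\le\dots\le w_k$ and integers $n\ge N_1\ge\dots\ge N_k\ge1$. A *round of type $J$* lasts $\lceil M/N_J\rceil$ steps. In its first step, for each $j$, there arrive $M$ packets of *class $j$* and value $w_j$, spread as evenly as possible over ports $1,\dots,N_j$. Nothing else arrives during the round. A *nested sequence* is a concatenation of rounds.

### 2.2 Cumulative Sums and Universality

Let $\mathcal A_{\ge x}(E)$ count the transmitted packets of value at least $x$. Let $\mathrm{OPT}_{\ge x}(E)$ be the largest such count over all offline schedules.

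**Fact 1.** *Suppose $\mathrm{OPT}_{\ge x}(E)\le c\,\mathcal A_{\ge x}(E)$ for all $x$ and $E$. Then $\mathcal A$ is $c$-competitive for the objective $\sum_p\varphi(w_p)$, summed over transmitted packets, for every non-negative non-decreasing $\varphi$.*

Indeed, on the finitely many values in $E$, the function $\varphi$ is a non-negative combination of threshold indicators.

### 2.3 Weighted Water-Filling

The policy has a parameter $\varepsilon>0$ and integer depths $0=D_0<D_1<\dots<D_L$, with $D_L\ge M+1$. *Layer $j$* consists of the packets, in all queues, whose rank lies in $(D_{j-1},D_j]$.

**Definition 2 (Credits).** Scan the layers in increasing order. Within a layer, scan by non-increasing value, with ties going to the smaller rank. If the credits assigned so far sum to $s$, the next packet $p$ receives
$$x_p=\min\bigl\{w_p,\ \max(0,\ w_p/\varepsilon-s)\bigr\}.$$
We call $\varepsilon s$ the *level*, and we call $p$ *full* if $x_p=w_p$. Let $S_j$ be the total credit in layers $1,\dots,j$, with $S_0=0$.

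**Definition 3 (The policy WF).** WF is a sorted policy. When an arrival brings the buffer to $M+1$ packets, WF computes the credits. Among the queues whose last packet has zero credit, it picks a longest one and drops its last packet.

Our parameter choices will ensure that such a queue exists.

For example, take $M=6$, $\varepsilon=1/4$ and $D_j=j$, with queues $(3,3,3,3)$, $(1,1)$ and $(1)$. Breaking the remaining tie by port number, the credits are $(3,3,3,2)$, $(1,0)$ and $(0)$. WF drops from the second queue, whereas LQD would drop from the first.

## 3 Main Results

### 3.1 The Minimax Ratio

**Theorem 1 (Asymptotic minimax ratio).** *Let $n,V\to\infty$, at arbitrary relative rates. There is a deterministic $(1+o(1))\,g(\Lambda)$-competitive policy for values in $[1,V]$. Every randomized policy has ratio at least $(1-o(1))\,g(\Lambda)$, even when the values are integers in $[1,V]$.*

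The ratio is therefore always $\Theta(\min\{\ln V,\Lambda\})$. It is asymptotic to $\ln V$ when $\ln V=o(\Lambda)$, and to $\Lambda$ when $\Lambda=o(\ln V)$. In particular, the conjecture of [12] is false.

For a fixed set of values, the error is additive.

**Theorem 2 (Fixed values).** *Fix values $w_1<\dots<w_k$. For all $N$ and all $M>k$, WF with $D_j=j$ and $\varepsilon=R/(M-k)$ has ratio at most*
$$1+\frac{M}{M-k}\,R.$$
*As $n\to\infty$, every randomized policy has ratio at least $R-o(1)$.*

Both theorems rest on two lemmas. The first limits every policy on nested sequences.

**Lemma 1 (Policy deviation).** *With the parameters of Definition 1, let*
$$\eta=2\max_J\sum_{j>J}\frac{w_jN_j}{w_JN_J}.$$
*Every randomized policy has ratio at least $(1/R+\eta)^{-1}$.*

The second turns a condition on individual drops into a competitive guarantee. One can read $P(t)$ as the rent for a unit of memory in step $t$.

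**Lemma 2 (Rent).** *Run a sorted policy $\mathcal A$ on an input $E$ with non-negative values. Let $C\ge1$ be an integer, and let $P\ge0$ be a function on steps. Suppose that whenever a packet of value $w$ and rank $r$ is dropped in step $d$,*
$$P[d,\ d+C(r-1)]\ge w.$$
*Then $\mathrm{OPT}(E)\le C\,\mathcal A(E)+M\sum_tP(t)$.*

### 3.2 A Policy That Does Not Know the Objective

When values are unrestricted, their order alone is enough to attain the minimax ratio.

**Theorem 3 (Universality).** *There is a deterministic policy $\mathcal A$ that accesses values only through comparisons and satisfies*
$$\mathrm{OPT}_{\ge x}(E)\le(1+o(1))\,\Lambda\cdot\mathcal A_{\ge x}(E)$$
*for every input $E$ and threshold $x$. The $o(1)$ term depends only on $n$.*

By Fact 1, this one policy is $(1+o(1))\Lambda$-competitive for every monotone valuation. Theorem 1 with $V=n$ shows that knowing the valuation and using randomness cannot improve the leading constant in the worst case.

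**Scope.** The lower bounds also hold for FIFO ports, and when each port carries a single value (see Section 4). The upper bounds let a port send its most valuable packet first. We do not close the additive gap of $1$ in Theorem 2, and in particular we do not determine the constant for unit values.

## 4 Arbitrary Policies and Nested Sequences

*Proof of Lemma 1.* We choose the types of the rounds one at a time. Suppose the earlier types are fixed. Let $q_j$ be the expected number of class-$j$ packets, including leftovers, that the policy stores after the arrivals of the next round. These arrivals do not depend on the type of the round, so neither does $q_j$. Also $\sum_jq_j\le M$.

Put $\sigma_J=\sum_{j\le J}w_jq_j$ and $w_{k+1}=\infty$. Summation by parts gives
$$M\ \ge\ \sum_{j=1}^kq_j\ =\ \sum_{J=1}^k\frac{\sigma_J}{w_J}\Bigl(1-\frac{w_J}{w_{J+1}}\Bigr).$$
The factors in parentheses are non-negative and sum to $R$. Hence some $J$ satisfies $\sigma_J\le Mw_J/R$, and we give the round this type. The choice uses only expectations, so the input does not depend on the policy's coin flips.

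During the round, the policy's expected gain from classes $j\le J$ is at most $\sigma_J$. A class $j>J$ uses only $N_j$ ports, so at most $N_j\lceil M/N_J\rceil\le2MN_j/N_J$ of its packets are transmitted. The expected gain in the round is therefore at most $(1/R+\eta)Mw_J$.

An offline schedule can store just the $M$ new packets of class $J$ and transmit them all within the round, gaining $Mw_J$. After the last round, the policy gains at most $Mw_k$. Thus
$$\mathbb E[\mathcal A(E)]\le(1/R+\eta)\,\mathrm{OPT}(E)+Mw_k.$$
Since $\mathrm{OPT}(E)$ grows without bound with the number of rounds, the lemma follows. ∎

The offline schedule holds one class at a time, so it can transmit in FIFO order. The proof is also unchanged if the classes use disjoint sets of ports. This requires $\sum_jN_j\le N$, which holds in both of our applications.

## 5 From Drops to Competitive Ratios

*Proof of Lemma 2.* Let $y_i(t)$ be the value that $\mathcal A$ transmits from port $i$ in step $t$, or zero if the port is idle.

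**Aligning the offline schedule.** Consider optimal schedules that store only packets they will transmit. Among them, choose one that maximizes the number of packets sent in the same step as under $\mathcal A$.

This schedule sends no packet later than $\mathcal A$ does. To see this, suppose $\mathcal A$ sends $p$ in step $s$ and the schedule sends it in step $u>s$. Move $p$ to step $s$. If the schedule used that port in step $s$, move the displaced packet to step $u$. Memory use does not increase, and the number of agreements grows, a contradiction.

**Stretching the transmissions.** Define
$$Y_i(u)=\max\Bigl\{\min_{a\le t<a+\ell}y_i(t)\ :\ \ell\ge1,\ \ a\le u<a+C\ell\Bigr\}.$$
Clearly $Y_i\ge y_i$. Fix $x>0$, and split $\{t:y_i(t)\ge x\}$ into maximal intervals $[a,a+\ell)$. The corresponding intervals $[a,a+C\ell)$ cover $\{u:Y_i(u)\ge x\}$. The latter set is therefore at most $C$ times as large as the former. Integrating over $x$ and summing over ports gives
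$$\sum_{i,u}Y_i(u)\le C\,\mathcal A(E).\tag{1}$$

**Paying for one packet.** Let $p$ have value $w>0$ and arrive in step $t_p$. Suppose the offline schedule sends it from port $i$ in step $u$. We claim that
$$w\le Y_i(u)+P[t_p,u].\tag{2}$$

This is immediate if $y_i(u)\ge w$, so assume $y_i(u)<w$. Then $\mathcal A$ does not hold $p$ at the transmission in step $u$. By the alignment it has not sent $p$ earlier, so it dropped $p$ in some step $d\in[t_p,u]$.

Let $u_0\in[d,u]$ be the first step from $d$ onward with $y_i(u_0)<w$. Consider the last drop of a packet of value at least $w$ from queue $i$ during steps $d,\dots,u_0$. Say it occurs in step $d'$ at rank $r$.

Just after this drop, the queue holds at least $r-1$ packets of value at least $w$. None of them is dropped through step $u_0$, and none remains at the transmission in step $u_0$. Hence $d'+r-1\le u_0$, and so $y_i\ge w$ on $[d',d'+r-1)$.

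If $u<d'+C(r-1)$, it follows that $Y_i(u)\ge w$. Otherwise $P[t_p,u]\ge P[d',d'+C(r-1)]\ge w$. This proves (2).

Now sum (2) over the packets of the offline schedule. Each pair $(i,u)$ occurs at most once, and each step lies in at most $M$ of the intervals $[t_p,u]$. Together with (1), this proves the lemma. ∎

## 6 Water-Filling, Credits and Cumulative Sums

To apply Lemma 2 to WF, we show that every drop is followed by enough transmitted value. We then show that the packets with positive credit fit in the buffer.

### 6.1 Maximality of the Credits

Consider a vector $z$ on the stored packets with $0\le z_p\le w_p$, and let $Z_j$ be its total on layers $1,\dots,j$. Call $z$ *admissible* if $\varepsilon Z_j\le w_p$ whenever $p$ lies in layer $j$ and $z_p>0$.

**Proposition 1 (Maximality).** *The credits $x$ have the following properties.*

1. *If $p$ lies in layer $j$ and is not full, then $w_p\le\varepsilon S_j$, and every packet scanned later with value at most $w_p$ has zero credit.*
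2. *Credits are non-increasing along each queue.*
3. *The vector $x$ is admissible, and every admissible $z$ satisfies $Z_j\le S_j$ for all $j$.*

*Proof.* If $p$ is not full, the level just after scanning $p$ is at least $w_p$. This proves (1).

Packets behind $p$ in its queue are scanned later and have value at most $w_p$. If $p$ is full, their credits are at most $w_p=x_p$. Otherwise their credits are zero. This proves (2).

For (3), let $p'$ be the last packet of layer $j$ to receive positive credit, if there is one. Then $\varepsilon S_j\le w_{p'}$, and every other credited packet of that layer is at least as valuable as $p'$. So $x$ is admissible.

We prove $Z_j\le S_j$ by induction on $j$. If every packet of layer $j$ with $z_p>0$ is full under $x$, then $Z_j-Z_{j-1}\le S_j-S_{j-1}$, and the inductive hypothesis applies. Otherwise some such $p$ is not full, and $\varepsilon Z_j\le w_p\le\varepsilon S_j$. ∎

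### 6.2 Drops Are Followed by Transmissions

**Proposition 2 (Evolution of cumulative credit).** *Arrivals and drops by WF do not decrease any $S_j$. Suppose a transmission phase sends total value $y$ and changes each $S_j$ to $S'_j$. Then*
$$y\ge S_j/D_j\qquad\text{and}\qquad S'_j\ge S_j-y.$$
*If $D_j=j$ for all $j$, then also $S'_{j-1}\ge S_j-y$.*

*Proof.* In each case we exhibit an admissible vector for the new state and apply Proposition 1(3).

On an arrival, leave each credit at its position (port and rank), and give the new last position zero. The value at each old position can only increase. The resulting vector is admissible and has the same cumulative sums.

A drop removes a last packet with zero credit, so the remaining credits are admissible and have the same cumulative sums.

On a transmission, let the remaining packets keep their credits, and call this vector $z$. In each queue, ranks $1,\dots,D_j$ lose the first packet and gain at most one packet. By Proposition 1(2), the packet gained has no more credit than the packet lost. Hence
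$$S_j-y\le Z_j\le S_j.$$
No packet moves to a later layer, so $z$ is admissible and $S_j'\ge Z_j\ge S_j-y$. If $D_j=j$ for all $j$, then $Z_{j-1}$ equals $S_j$ minus the credits of the transmitted packets. This gives $S'_{j-1}\ge S_j-y$.

Finally, the first packet of each queue is its most valuable, so $S_j\le D_jy$. ∎

**Lemma 3 (Delivery).** *Let $y(t)$ be the total value that WF transmits in step $t$. If WF drops a packet of value $w$ from layer $j$ in step $d$, then for every $s\ge1$,*
$$\varepsilon\,y[d,d+s-1]\ge\bigl(1-(1-1/D_j)^s\bigr)w.$$
*If every layer is a single rank, then $\varepsilon\,y[d,d+j-1]\ge w$.*

*Proof.* Let $S_j(t)$ be the value of $S_j$ just before the transmission in step $t$. The dropped packet has zero credit, so Propositions 1(1) and 2 give $S_j(d)\ge w/\varepsilon$.

Put $Q(t)=w/\varepsilon-y[d,t-1]$ for $t\ge d$. By Proposition 2, $S_j(t)\ge Q(t)$, and therefore $y(t)\ge Q(t)/D_j$. Thus $Q(t+1)\le(1-1/D_j)Q(t)$, which proves the first claim.

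For single-rank layers, apply the last inequality of Proposition 2 in $j$ consecutive steps. This gives $0=S_0\ge S_j(d)-y[d,d+j-1]$. ∎

### 6.3 The Credited Packets Fit

**Lemma 4 (Space).** *The number of packets with positive credit is at most*

1. *$k+R/\varepsilon$, if all values belong to $\{w_1<\dots<w_k\}$;*
2. *$L+(1+g(L))/\varepsilon$, if all values lie in $[1,V]$.*

*Proof.* By Proposition 1(1), at most one packet of each value has $0<x_p<w_p$, and so does at most one packet of each layer. It remains to count the full packets.

For (1), let $\nu(h)$ be the least $w_j\ge h$. Then $\int_0^{w_k}dh/\nu(h)=R$. A full packet $p$ raises the level across an interval of length $\varepsilon w_p$ contained in $(0,w_p]$. On this interval $\nu\le w_p$, so it contributes at least $\varepsilon$ to the integral. These intervals are disjoint, so there are at most $R/\varepsilon$ full packets.

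For (2), put $h_j=\varepsilon S_j$ and $v_j=\max(1,h_j)$. By admissibility, $1=v_0\le\dots\le v_L\le V$, and each full packet in layer $j$ has value at least $v_j$. If $F$ is the number of full packets, then
$$\varepsilon F\ \le\ \sum_{j=1}^L\frac{h_j-h_{j-1}}{v_j}\ \le\ 1+\sum_{j=1}^L\Bigl(1-\frac{v_{j-1}}{v_j}\Bigr)\ \le\ 1+L\bigl(1-V^{-1/L}\bigr).$$
The second inequality separates the part of the level below $1$ from the part above it. The third is the AM–GM inequality, since the ratios $v_{j-1}/v_j$ have product at least $1/V$. ∎

*Proof of Theorem 2.* By Lemma 4(1), at most $M$ packets have positive credit. On an overflow, some packet therefore has zero credit, and so does the last packet of its queue. Hence WF is well defined.

By Lemma 3, Lemma 2 applies with $C=1$ and $P=\varepsilon y$. It gives $\mathrm{OPT}(E)\le(1+M\varepsilon)\,\mathrm{WF}(E)$, as claimed.

For the lower bound, apply Lemma 1 with $N_j=b^{k-j}$ and $b=\lfloor n^{1/k}\rfloor$. The values are fixed, so $\eta\to0$ as $n\to\infty$. ∎

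Theorem 1 follows from the same lemmas with other parameters. The calculation is in Appendix A.

## 7 Universality via Comparisons

Fix $\delta\in(0,1/4]$ and set
$$\beta=\lceil\Lambda^{1-\delta}\rceil,\qquad L=\lceil(1+2\delta)\Lambda\rceil.\tag{3}$$
We have $(1+2\delta)(1-\delta)\ge1+\delta/2$ and $\ln\Lambda\sim\ln\ln n$. So for large $n$,
$$\beta\ge2,\qquad \beta^{L-1}\ge n^{1+\delta/3},\qquad L=o(M).\tag{4}$$

*Proof of Theorem 3.* Form $L$ groups of $m=\lfloor M/L\rfloor$ memory cells. The cells of group $j$ have *ceiling* $D_j=D_1\beta^{j-1}$, where $D_1=\max(1,\lfloor m/N\rfloor)$. Put $D_0=0$.

If $m\ge N$, then $D_1\ge m/(2N)\ge M/(4Ln)$. If $m<N$, then $M\le Ln$, and the same lower bound on $D_1$ holds. By (4), $D_L\ge M+1$ for large $n$.

**The policy.** The policy is sorted, and each stored packet occupies a cell whose ceiling is at least its rank. It handles an arrival as follows.

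1. Insert the packet into its queue, leaving each cell attached to its rank. The last packet of the queue is now without a cell.
2. Let $p$ be the packet without a cell. Look for a cell with ceiling at least the rank of $p$ that is empty or holds a strictly less valuable packet.
3. If there is such a cell, give it to $p$, and repeat step 2 with the former occupant, if any. Otherwise drop $p$.

The loop ends because the displaced values strictly decrease. After a drop or a transmission, the remaining packets keep their cells. This is allowed because their ranks do not increase. Observe that the value in a cell never decreases until that cell transmits.

**Setting the rent.** Fix a threshold $x$, and call a packet *heavy* if its value is at least $x$. Give heavy packets value $1$ and all others value $0$. The run is still sorted for these values. Let $a(t)$ be the number of heavy transmissions in step $t$, and let $A=\sum_ta(t)$. Set $C=\lceil2\beta/\delta^2\rceil$.

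A heavy drop has *type $j$* if its rank lies in $(D_{j-1},D_j]$. At such a drop, every cell of group $j$ holds a heavy packet.

For each $j$, build disjoint windows as follows. Take the earliest step $d$ with a type-$j$ drop that is not in a previous type-$j$ window. Open the window $[d,d+CD_{j-1}]$, add one unit of rent at its last step, and repeat. A type-$j$ drop of rank $r$ has $r-1\ge D_{j-1}$, so the hypothesis of Lemma 2 holds. If there are $W$ windows in all, then
$$\mathrm{OPT}_{\ge x}(E)\le CA+MW.\tag{5}$$

**Counting fast windows.** Call a type-$j$ window *fast* if at least $(1-\delta)m$ cells of group $j$ transmit a heavy packet during it, and *slow* otherwise. Windows of one type are disjoint, and different types use different cells. Hence there are at most $A/((1-\delta)m)$ fast windows.

Every type-$1$ window is fast. Indeed, a type-$1$ drop requires $m+1$ packets of rank at most $D_1$. This is impossible when $m\ge N$, because then $ND_1\le m$. When $m<N$ we have $D_1=1$, and all cells of group $1$ transmit in that step.

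**Counting slow windows.** In a slow window of type $j\ge2$, more than $\delta m$ cells of group $j$ hold heavy packets throughout. These packets have rank at most $D_j$, so $a(t)\ge\delta m/D_j$ in every step of the window. The window has at least $CD_j/\beta$ steps.

Spread one unit evenly over the steps of each slow window. Step $t$ receives at most $\beta/(CD_j)$ from type $j$, and only if $1/D_j\le a(t)/(\delta m)$. The $D_j$ grow by a factor of at least $2$, so step $t$ receives in total at most
$$\frac\beta C\cdot\frac{2a(t)}{\delta m}\le\frac{\delta\,a(t)}m.$$
Hence there are at most $\delta A/m$ slow windows.

Substituting in (5), and using $C=o(\Lambda)$ and $M/m=(1+o(1))L$, we obtain
$$\mathrm{OPT}_{\ge x}(E)\le\Bigl(C+\frac Mm\Bigl(\frac1{1-\delta}+\delta\Bigr)\Bigr)A\le(1+O(\delta))\,\Lambda A$$
for all large $n$. Letting $\delta$ tend to zero slowly with $n$ completes the proof. ∎

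## Appendix A: Deferred Proof of Theorem 1

Write $G=g(\Lambda)$ and fix $\delta\in(0,1/4]$. It suffices to prove each bound up to a factor $1\pm O(\delta)$ once $n$ and $V$ are large enough in terms of $\delta$.

We use three elementary facts:

- $g(s)/s$ is decreasing in $s$.
- $\bigl(1-\frac{\ln V}{2s}\bigr)\ln V\le g(s)\le\min(s,\ln V)$.
- $G\ge\frac12\min(\Lambda,\ln V)$, so $G\to\infty$.

**Upper bound when $\ln V\le\delta\Lambda$.** Round the values down to powers of $1+\delta$. This leaves $k\le1+2\Lambda=o(M)$ distinct values, with $R\le1+\ln V$. By Theorem 2, running WF on the rounded values has ratio at most
$$(1+\delta)\bigl(1+(1+o(1))(1+\ln V)\bigr).$$
This is at most $(1+O(\delta))G$, because $G\ge(1-\delta)\ln V$.

**Upper bound when $\ln V>\delta\Lambda$.** Here $G\ge\delta\Lambda/2$. Take $\beta$ and $L$ from (3), and run WF with
$$D_1=\lfloor\delta M/N\rfloor+1,\qquad D_j=D_1\beta^{j-1},\qquad \varepsilon=\frac{1+g(L)}{(1-\delta)M-L}.$$
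Since $D_1\ge\delta M/n$, (4) gives $D_L\ge M+1$.

By Lemma 4(2), at most $(1-\delta)M$ packets have positive credit. At most $\delta M$ packets have rank below $D_1$. On an overflow, some packet of rank at least $D_1$ therefore has zero credit, and so does the last packet of its queue. Hence WF is well defined, and every dropped packet has rank $r\ge D_1$.

The layer $j$ of a dropped packet satisfies
$$D_j\le\max\{1,\ \beta(r-1)\}.$$
For $j\ge2$ this holds because $r-1\ge D_{j-1}$. For $j=1$ it holds because $r=D_1$ and $\beta\ge2$.

Set $C=\beta\lceil\ln(1/\delta)\rceil$ and $s=C(r-1)+1$. Then $(1-1/D_j)^s\le\delta$. By Lemma 3, Lemma 2 applies with $P=\varepsilon y/(1-\delta)$. The ratio is therefore at most
$$C+\frac{M\varepsilon}{1-\delta}.$$
We have $C=o(G)$, $L=o(M)$ and $g(L)\le(L/\Lambda)G$, so this is at most $(1+O(\delta))G$.

**Lower bound.** Set
$$k=\Bigl\lfloor\min\Bigl\{(1-\delta)\Lambda,\ \frac{\ln V}\delta\Bigr\}\Bigr\rfloor,\qquad a=\min\{V^{1/k},\,1/\delta\},\qquad b=\lceil\ln n\rceil.$$
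Then $k\to\infty$ and $e^\delta\le a\le1/\delta$. For large $n$ we also have $b^k\le n$. Apply Lemma 1 with
$$w_j=\lfloor a^j\rfloor\le V,\qquad N_j=b^{k-j}\qquad(j=1,\dots,k).$$

Since $a^j/\lfloor a^j\rfloor\le1+2a^{-j}$,
$$R\ \ge\ k\Bigl(1-\frac1a\Bigr)-\frac2{a-1}\ \ge\ (1-\delta)\,g(k)-\frac2\delta.$$
If the first term attains the minimum defining $k$, then $(1-2\delta)\Lambda\le k\le\Lambda$, and $g(k)\ge(k/\Lambda)G\ge(1-2\delta)G$. Otherwise $(\ln V)/k\le2\delta$, and $g(k)\ge(1-\delta)\ln V\ge(1-\delta)G$. In both cases $R\ge(1-O(\delta))G$.

Finally, $w_j/w_J\le2a^{j-J}$ for $j>J$, so
$$\eta\le\frac{4a}{b-a}=O\Bigl(\frac1{\delta\ln n}\Bigr).$$
Since $R\le k\le\Lambda$, we have $\eta R\to0$. Lemma 1 now gives a ratio of at least $(1-O(\delta))G$. ∎
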